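\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gen}{{\cal L}}
\newcommand{\teq}{t_{eq}}

\begin{document}

\title{Critical window and exact crossover laws for the noise driven dynamic phase transition in a one-dimensional Ising-like model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one dimensional spin model whose dynamics depends on domain sizes through a parameter $\beta$ was found numerically by Sen to leave the Ising dynamical class at $\beta=0$. We prove that this transition exists and that, on a ring of $L$ spins, it is governed by $\lambda=\beta L^2$: the mean time to equilibrate is of order $L^2$ exactly when $\lambda$ stays bounded. We also obtain the laws on the two sides of this window. For $\beta^{-1/2}\ll L\ll\beta^{-1}$ there is a regime that is neither diffusive nor ballistic. Here the magnetisation grows as $e^{4\beta t}$, the time to equilibrate is $(\ln\lambda)/(16\beta)$ with an explicit limit law for its fluctuations, and the exit probability is an error function. For fixed $\beta<0$ the mean time is $\exp[|\beta|(L-2)^2/2]$ up to a constant factor, and near the transition we find the exact prefactor and distribution.
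\end{abstract}

\maketitle

A change of dynamical class driven by noise is sharp only in an infinite system. In a finite one it is spread over a window of the noise parameter. The width of this window, and the laws that take over on leaving it, describe the transition more fully than the exponents of the separate phases do. In this paper we derive them, without approximation, for a simple Ising-like chain.

In model I of Biswas and Sen \cite{bs}, a spin at a domain boundary follows the larger of the two adjacent domains. Sen \cite{sen} made the rule stochastic with a parameter $\beta$, so that $\beta=0$ is the zero temperature Ising chain, with dynamical exponent $z=2$. Her simulations indicated $z=1$ for every $\beta>0$, and hence a dynamic phase transition at $\beta=0$. At small $\beta$ the equilibration times failed to collapse, which was ascribed to finite size, and the magnetisation showed a rapid growth that no power law fitted. For $\beta<0$ a disordered state was reported.

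Later studies mostly concern annihilating walkers with a bias towards or away from their nearest neighbour. They use simulations, the independent interval approximation, or a single-walker approximation \cite{senray,rrs,park}. The exit probability of this family of models has also been simulated \cite{exit}. To our knowledge the crossover in $\beta$ has not been derived. The closest rigorous work we know is that of Lazar and Pemantle \cite{lp}, who found exponential coarsening for noiseless coalescing particles with a linear drift.

We take $L$ spins $\sigma_x=\pm1$ on a ring, each updated at rate one, so that time is counted in sweeps. A spin whose neighbours agree copies them. Otherwise it is set up with probability
\begin{equation}
p(\Delta)=\tfrac12(1+\tanh\beta\Delta),\qquad \Delta=d_{up}-d_{down},
\end{equation}
where $d_{up}$ and $d_{down}$ are the lengths of the two adjacent domains, the spin itself not counted. Thus a domain of length $g\ge2$ loses an end site to an adjacent domain of length $a$ at rate $p(a-g+1)$. A domain of length one flips at rate one, which removes two walls.

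Let $N$ be the number of walls, which never increases, and $\teq$ the first time at which $N=0$. The domains have lengths $g_i$ and signs $s_i$; sums over them are empty when $N=0$. The number of domains of length at most $r$ is $S_r$, and $M=\sum_x\sigma_x$ is the signed total magnetisation. The initial spins are independent, and unbiased unless stated otherwise. We put
\begin{equation}
\lambda=\beta L^2,\qquad b=\max(-\beta,0).
\end{equation}
Limits are taken along sequences $(L,\beta)$ with $L\to\infty$, and $c,C$ are positive constants that may change from line to line.

\emph{Result I.} The ratio $\av{\teq}/L^2$ tends to $0$ if $\lambda\to+\infty$ and to $\infty$ if $\lambda\to-\infty$. It stays between two positive constants if $\lambda$ is bounded. If $\lambda\to0$, the law of the entire history is within total variation distance $O(|\lambda|)$ of that of the Ising chain.

\emph{Result II.} Let $\lambda\to+\infty$ and $\beta L\to0$, and define, for the unbiased start,
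\begin{equation}
v=4\int_0^\infty e^{-8\beta t}\av{N(t)}\,dt .
\end{equation}
Then $c\le v\sqrt\beta/L\le C$. Give the initial spins the mean $y\sqrt v/L$, with $y$ fixed, and put $Z=M(\teq)e^{-4\beta\teq}/\sqrt v$, so that
\begin{equation}
4\beta\teq=\ln(L/\sqrt v)-\ln|Z| .
\end{equation}
Then $Z$ converges in law to a Gaussian of mean $y$ and variance one. Whenever $\beta t_0\to\infty$,
\begin{equation}
M(t)=[Z+o(1)]\sqrt v\,e^{4\beta t}
\label{growth}
\end{equation}
in probability, uniformly for $t_0\le t\le\teq$.

In particular $\teq=[\ln\lambda+O(1)]/(16\beta)$ in probability. The chance of ending with all spins up tends to $(2\pi)^{-1/2}\int_{-\infty}^y e^{-u^2/2}du$, so the step in the exit probability has width of order $L^{-1/2}\beta^{-1/4}$.

\emph{Result III.} Let $\lambda\to-\infty$, and define
\begin{equation}
\begin{split}
T={}&\frac12\Big(\sum_{x\in\mathbb Z}e^{-2b(x-L/2)^2}\Big)\\
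&\times\Big(\frac12+\frac1{1-e^{-2bL}}\Big)e^{b(L-2)^2/2}.
\end{split}
\end{equation}
Then $cT\le\av{\teq}\le[1+o(1)]T$. If also $bL\to0$, then $\teq/T$ converges in law to an exponential variable of mean one, and
\begin{equation}
\av{\teq}\sim T\sim\sqrt{\pi/32}\;L^2|\lambda|^{-3/2}e^{|\lambda|/2}.
\end{equation}

The proofs rest on five estimates, (a) to (e). We write $\gen$ for the generator of the dynamics.

(a) The magnetisation obeys an almost closed equation. The mean value of an updated spin is $(\sigma_{x-1}+\sigma_{x+1})/2+h_x$, where $h_x=\tanh\beta\Delta$ if its neighbours disagree and $h_x=0$ otherwise. Hence $\gen M=\sum_xh_x$. The contributing sites are the ends of domains with $g_i\ge2$, where $h_x=s_i\tanh\beta(g_i-1-g_{i\pm1})$. Since the signs alternate,
\begin{equation}
\sum_is_i(2g_i-2-g_{i-1}-g_{i+1})=4M .
\label{alt}
\end{equation}
Therefore, for $N>0$,
\begin{gather}
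\gen M=4\beta M+\epsilon_1+\epsilon_2,\label{drift}\\
|\epsilon_1|\le2|\beta|L\,\mathbf 1_{\{S_1>0\}},\qquad
|\epsilon_2|\le\tfrac43|\beta|^3\sum_ig_i^3 .\nonumber
\end{gather}
Here $\epsilon_1$ removes the terms of (\ref{alt}) with $g_i=1$. The bound on $\epsilon_2$ follows from $|\tanh u-u|\le|u|^3/3$ and $|g-1-a|\le\max(g,a)$. The total flip rate is $N[1+O(|\beta|L)]$.

(b) The model can be compared with the Ising chain when $|\beta|L\le1/2$. Replacing a flip rate $r'$ by $r$ costs relative entropy $r\ln(r/r')-r+r'\le(r-r')^2/r'$ per unit time. Here the two rates are $1/2$ and $(1\pm h_x)/2$, so the cost is at most $h_x^2$. The relative entropy of the two laws of the history up to time $t$, taken in either order, thus satisfies
\begin{equation}
H\le4\beta^2\int_0^t\Big\langle\sum_ig_i^2\Big\rangle ds ,
\label{ent}
\end{equation}
with the average under the first law.

(c) The shortest domain limits the time spent with $N=n$ walls. Let its length be $g\le m=\lfloor L/n\rfloor$, and let it shrink at rate $D$ and grow by one site at rate $U$. We claim that
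\begin{equation}
D\ge1/q_g,\qquad U\le q_gD,
\label{DU}
\end{equation}
where $q_g=e^{b(L-ng+2)}$ for $n\ge4$ and $q_g=e^{2bL}$ for $n=2$.

For $\beta\ge0$ we have $q_g=1$, and (\ref{DU}) holds because both neighbouring lengths $a,a'$ are at least $g$. For $\beta<0$ and $n\ge4$ we have $a+a'\le L-(n-2)g$. Convexity of $1/(1+e^u)$ on $u\ge0$ then gives
\[
p(a-g+1)+p(a'-g+1)\ge2/(1+q_g),
\]
and for $n=2$ this is immediate. Hence $D\ge2/(1+q_g)$, also when $g=1$. Since $p(g-a+1)\le1-p(a-g+1)$, we also get $U\le2q_g/(1+q_g)$, which proves (\ref{DU}).

Given a set $K\subset\{1,\dots,m\}$, put $u_{m+1}=0$, $u_g=q_g(\mathbf 1_K(g)+u_{g+1})$ and $f(g)=\sum_{j\le g}u_j$. Evaluate $f$ at the shortest length, and set it to zero once $N<n$. Its drift is at most $Uu_{g+1}-Du_g\le-\mathbf 1_K(g)$. So from any state, the mean time spent with $N=n$ and $g\in K$ is at most
\begin{equation}
f(m)\le m|K|\prod_{g\le m}q_g .
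\label{occ}
\end{equation}
In particular the mean time $t_n$ spent with $n$ walls obeys $t_2\le L^2e^{bL^2}$ and
\begin{equation}
t_n\le(L/n)^2e^{b(L^2+4L)/(2n)},\qquad n\ge4 .
\label{stage}
\end{equation}

(d) For $0\le\beta\le1$, short domains die diffusively. Follow a domain of length at most $r$, where $r\le\beta^{-1/2}$ is an integer. Until one of its walls is removed, its length is dominated by a walk started at $r$ that steps up at rate $2p(g)$ and down at rate $2p(-g)$.

The scale function of this walk has increments $e^{-\beta g(g-1)}\ge e^{-4}$ for $g\le2r$. It therefore hits $0$ before $2r$ with probability at least $e^{-4}/2$. It leaves $(0,2r)$ in mean time at most $2r^2$, because $g^2$ has drift at least $2$. So the domain loses a wall within time $Cr^2$ with probability at least $c$. Given the state at time $t$, the expected decrease of $N$ over this time is then at least $cS_r(t)$. Integration over $t$ gives
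\begin{equation}
\int_{t_0}^\infty\av{S_r(t)}\,dt\le Cr^2\av{N(t_0)} .
\label{short}
\end{equation}

If $N\ge2L/r$, then $S_r\ge N/2$. Hence
\[
\av{N^2(t+Cr^2)}\le(1-c)\av{N^2(t)}+4L^2/r^2 .
\]
A fixed number of repetitions turns the factor $1-c$ into $1/8$. Using this in turn for $r=1,2,4,\dots$, we obtain from any initial state
\begin{equation}
\av{N^2(t)}\le CL^2/\min(t,1/\beta).
\label{dens}
\end{equation}
At $\beta=0$, $M$ is a martingale, and for the unbiased start
\begin{equation}
\av{M^2(t)}=L+4\int_0^t\av N\,ds\le L+CL\sqrt t .
\label{ising}
\end{equation}

(e) For $\beta\ge0$ the probability of setting a spin up is an increasing function of the configuration. Two ordered copies driven by the same random numbers therefore stay ordered. Harris \cite{harris} proved that a monotone chain on a finite partially ordered set, whose jumps connect comparable states, preserves positive correlations between increasing functions. Independent spins have this property, so it holds at all times.

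In particular $\av{\sigma_x\sigma_{x'}}\ge0$. By translation invariance, the sum of $k$ consecutive spins has mean square at most $k\av{M^2}/L$, so
\begin{equation}
{\rm Prob}(k\text{ given consecutive spins agree})\le\frac{\av{M^2}}{kL}.
\label{mono}
\end{equation}
A domain of length $g$ contains $g-k+1$ such blocks, and $\sum_{k\le g}k(g-k+1)\ge g^3/6$. Summing over $k\le L$ gives
\begin{equation}
\Big\langle\sum_ig_i^3\Big\rangle\le6L\av{M^2}.
\label{cube}
\end{equation}
We also use an observation of Newman \cite{newman}. If one flip changes a function $f$ by at most $2\kappa$, then $\kappa M\pm f$ are both increasing. Their covariance is nonnegative, so
\begin{equation}
{\rm Var}\,f\le\kappa^2\,{\rm Var}\,M .
\label{var}
\end{equation}

We now prove Result I. Suppose first that $\lambda$ is bounded. Summing the bounds on $t_n$ gives $\av{\teq}\le CL^2$. By (\ref{ent}), the entropy of the entire history relative to the Ising chain is $H\le4\beta^2L^2\av{\teq}\le C\lambda^2$. Pinsker's inequality gives the total variation bound.

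By (\ref{ising}), the event $\teq\le\varepsilon L^2$ has probability $P_0\le1/L+C\sqrt\varepsilon$ for the Ising chain. By the entropy inequality, its probability in our model is at most $(H+\ln2)/\ln(1/P_0)$. This is below $1/2$ for small $\varepsilon$ and large $L$, so $\av{\teq}\ge cL^2$.

Next let $\lambda\to+\infty$, and consider $Q=\sum_ig_i^2$, with $Q=L^2$ after $\teq$. A wall between lengths $a\ge g\ge2$, with $d=a-g$, contributes to $\gen Q$ the amount
\[
2+(d+1)\tanh\beta(d+1)+(d-1)\tanh\beta(d-1).
\]
If $g=1$, assign half of that spin's flip rate to each of its walls. The flip raises $Q$ by at least $2a$, and the contribution is still at least $(d-1)\tanh\beta(d-1)\ge0$. Since $Q\le L^2$, the mean time during which some wall has $d>\varepsilon L+1$ is at most $L/[\varepsilon\tanh(\varepsilon\beta L)]=o(L^2)$.

At all other times with $N=n$, the shortest length lies within $n(\varepsilon L+1)$ of $L/n$. By (\ref{occ}), these times have mean total at most $\varepsilon L^2+2L$. Using this for $n\le n_0$ and (\ref{stage}) for $n>n_0$, we find $\limsup\av{\teq}/L^2\le n_0\varepsilon+1/n_0$, which can be made arbitrarily small. The case $\lambda\to-\infty$ will follow from Result III.

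We turn to Result II. A law of the form $-\ln|Z|$ is familiar from the decay of an unstable state with one degree of freedom \cite{hhg}. The task is to show that $M$ acts as that degree of freedom throughout the coarsening.

Put $\xi=\beta^{-1/2}$ and $w=L\xi$, and let constants depend on $y$. By (\ref{dens}), $\int_0^\infty e^{-8\beta t}\av N\,dt\le Cw$ for any start, so $v\le Cw$. Let $X(t)$ be $e^{-4\beta t}M(t)$, stopped at $\teq$. By (\ref{drift}),
\begin{equation}
X(t)=M(0)+Y(t)+E_1(t)+E_2(t),
\end{equation}
where $E_j$ is the integral of $e^{-4\beta s}\epsilon_j$ up to time $\min(t,\teq)$. The martingale $Y$ has jumps at most $2$ and predictable quadratic variation
\begin{equation}
[4+o(1)]\int_0^te^{-8\beta s}N(s)\,ds .
\label{qv}
\end{equation}

For any time $s_1$ we have $\sup|E_1|\le2\beta L(s_1+\int_{s_1}^\infty S_1\,ds)$. The last integral is the compensator of the number of annihilations after $s_1$, and this number is at most $N(s_1)/2$. Its mean square is therefore at most $\av{N^2(s_1)}$. With $s_1=L^{2/3}$, (\ref{dens}) gives
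\begin{equation}
\av{\sup E_1^2}^{1/2}\le C\beta L^{5/3}=o(\sqrt w).
\label{E1}
\end{equation}

Let $B=\sup_te^{-8\beta t}\av{M^2(t)}$, which is finite. By (\ref{cube}),
\begin{equation}
\Big\langle\sup_{s\le t}|E_2(s)|\Big\rangle\le2\beta^2L\,e^{4\beta t}B .
\label{E2}
\end{equation}
Now $|M(t)|$ is bounded both by $e^{4\beta t}|X(t)|$ and by $L$. Hence
\[
M^2(t)\le2e^{8\beta t}[M(0)+Y+E_1]^2+2Le^{4\beta t}|E_2| .
\]
Averaging gives $B\le Cw+4(\beta L)^2B$. Since $\beta L\to0$,
\begin{equation}
B\le Cw .
\label{B}
\end{equation}
For $t\le1/\beta$, (\ref{mono}) and (\ref{B}) show that a block of $C\xi$ spins contains a wall with probability at least $1/2$. So $\av{N(t)}\ge cL/\xi$ at these times, and $v\ge cw$.

To see that (\ref{qv}) is concentrated, fix a small $\delta$, take $r=\lfloor\delta\xi\rfloor$, and smooth $N$ into
\[
N_r=r^{-1}\#\{x:\sigma_x\ne\sigma_{x+r}\}.
\]
Then $N-2S_r\le N_r\le N$. Using (\ref{dens}) before time $\delta/\beta$ and (\ref{short}) after it, we get $\int_0^\infty\av{N-N_r}\,dt\le C\sqrt\delta\,w$.

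One flip changes $N_r$ by at most $2/r$. By (\ref{var}), its standard deviation is at most $\sqrt B\,e^{4\beta t}/r$. In the ordered coupling of the biased and unbiased starts, the means of $N_r$ differ by at most $|\av{M(t)}|/r$, which obeys the same bound. Together these give
\[
\Big\langle\Big|4\int_0^\infty e^{-8\beta t}N\,dt-v\Big|\Big\rangle
\le Cw\Big(\sqrt\delta+\frac{\sqrt{\xi/L}}{\delta}\Big).
\]
Since $\xi/L\to0$ and $\delta$ is arbitrary, the total quadratic variation of $Y/\sqrt v$ tends to one in probability. Its jumps tend to zero uniformly. By the martingale central limit theorem \cite{js}, $Y(\infty)/\sqrt v$ is asymptotically a standard Gaussian. Also $M(0)/\sqrt v\to y$ in probability, because $L=o(v)$.

Finally define $t_*$ by $\sqrt v\,e^{4\beta t_*}=1/\beta$, so that $\beta t_*\to\infty$. By (\ref{E2}) and (\ref{B}), $\sup_{s\le t_*}|E_2|$ has mean $O(\beta L\sqrt v)=o(\sqrt v)$. By Doob's inequality, $\sup_{t\ge t_0}|Y(t)-Y(\infty)|=o(\sqrt v)$ in probability whenever $\beta t_0\to\infty$. Hence $X(t_*)/\sqrt v$ is asymptotically Gaussian with mean $y$ and variance one.

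If $\teq>t_*$, then $|X(t_*)|<Le^{-4\beta t_*}=\beta L\sqrt v$, and the probability of this tends to zero. Otherwise $X(t_*)=Z\sqrt v$. This gives the limit law, and the same bounds give (\ref{growth}). Result II is proved.

It remains to treat negative $\beta$. Write $\Lambda=bL^2\to\infty$. The definition of $T$ gives $T\ge cL^2e^{\Lambda/3}$. By (\ref{stage}), the mean time spent with four or more walls is at most $CL^2e^{\Lambda/4}=o(T)$.

With two walls, the length $x$ of the up domain is a birth and death chain absorbed at $0$ and $L$. It is reversible with weights $W(x)=e^{-2b(x-L/2)^2}$. The resistance of the edge $(k-1,k)$ is
\[
R_1=\frac1{W(1)},\qquad R_k=\frac1{2W(k-1)}+\frac1{2W(k)}
\]
for $2\le k\le L-1$. The mean absorption time satisfies $\tau(x)=\tau(L-x)$, and summing its difference equation gives, for $x\le L/2$,
\begin{equation}
\tau(x)=\frac12\sum_{k=1}^xR_k\sum_{j=k}^{L-k}W(j).
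\label{tau}
\end{equation}

Call $[L/25,24L/25]$ the bulk. It carries a fraction $1-o(1)$ of the weight. Moreover $1/W(1+j)=e^{b(L-2)^2/2}e^{-2bj(L-2-j)}$. For $j<L/2$ the last factor is at most $e^{-bj(L-2)}$, and it is asymptotic to $e^{-2bLj}$ when $j=O(1/(bL))$. Inserting this in (\ref{tau}), we find $\tau(x)\sim T$ uniformly in the bulk, and $\tau(x)\le[1+o(1)]T$ everywhere. This proves the upper bound in Result III.

The mean time spent at $j$ is at most $W(j)\sum_{k\le L/2}R_k$. The time spent outside the bulk therefore has mean $o(T)$ from any start. The $\ell$th moment of the absorption time is $\ell!\,G^\ell1$, where $G$ is the Green function. By induction it is asymptotic to $\ell!\,T^\ell$ in the bulk. From there the absorption time is thus asymptotically exponential with mean $T$, as in Kramers' problem \cite{kramers}.

Unless it starts homogeneous, the system must pass through a two wall state. If $bL$ is bounded away from zero, (\ref{tau}) gives $\tau(x)\ge\tau(1)\ge cT$, and the lower bound follows. Passing to subsequences, we are left with $bL\to0$. We show that the first two wall state then lies in the bulk with probability tending to one, which completes the proof.

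Put $t_0=L^2\Lambda^{-7/4}$, which diverges because $\Lambda=o(L)$. For the Ising chain and $t\le t_0$, (\ref{ising}) gives $\av{M^2}\le CL^2\Lambda^{-7/8}$. The Cauchy--Schwarz inequality and (\ref{cube}) then give $\av{\sum_ig_i^2}\le CL^2\Lambda^{-7/16}$. By (\ref{ent}), the two histories up to $t_0$ have relative entropy $O(\Lambda^{-3/16})$. Thus (\ref{dens}) and Doob's inequality for the Ising chain show that, in our model too, with probability tending to one,
\begin{equation}
N(t_0)\le\Lambda^{9/10},\qquad\sup_{t\le t_0}|M(t)|\le L/100 .
\end{equation}
We condition on this event. If two walls are reached by time $t_0$, we are done.

Otherwise let $\tilde M(t)=M(t)-\int_{t_0}^t\epsilon_1\,ds$. The mean of $\int_{t_0}^\infty|\epsilon_1|\,ds$ is at most $bL\Lambda^{9/10}=o(L)$. We may therefore choose $\eta\to0$ so that this integral stays below $\eta L$ with probability tending to one. Stop when it reaches $\eta L$, when $N=2$, or when $|\tilde M|\ge0.9L$. Until then $\tilde M$ has drift $-4b\tilde M+o(bL)$, and it jumps by $\pm2$ at total rate $[1+o(1)]N$. Consider
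\begin{equation}
F=\min\big\{1,e^{\theta(\tilde M^2-0.81L^2)}\big\},\qquad\theta=\frac{3b}{4N}.
\end{equation}
A decrease of $N$ cannot increase $F$. Each jump changes the exponent by $\theta(4\pm4\tilde M)=o(1)$, whose square is at most $\theta^2(17\tilde M^2+C)$. Expanding to second order,
\begin{align*}
\gen F/F\le{}&2\theta\tilde M[-4b\tilde M+o(bL)]\\
&+[1+o(1)]N[4\theta+\theta^2(\tfrac{17}2\tilde M^2+C)]\\
\le{}&b\,[C+\theta\,o(L^2)-\theta\tilde M^2].
\end{align*}
Since $e^u(C-u)$ is bounded above, $\gen F\le Cb\,e^{-0.6\Lambda/N}$. By Dynkin's formula and (\ref{stage}), the probability of stopping with $F=1$ is at most
\[
e^{-0.6\Lambda^{1/10}}+C\sum_{4\le n\le\Lambda^{9/10}}\frac{\Lambda}{n^2}\,e^{-0.1\Lambda/n},
\]
which tends to zero. So with probability tending to one, two walls are reached with $|M|\le0.91L$, which is in the bulk. For $bL\to0$ the sum in $T$ is asymptotic to $\sqrt{\pi/(2b)}$ and the second bracket to $1/(2bL)$, which gives the stated prefactor. This proves Result III, and with it the remaining case of Result I.

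To summarise, the three dynamical phases proposed in \cite{sen} are indeed distinct, and they meet in a window of width $L^{-2}$ around $\beta=0$. On the negative side the disordered state of a ring is metastable, with a lifetime exponential in $L^2$. On the positive side the Ising behaviour gives way first to a regime of exponential growth, in which $\teq$ depends on $L$ only logarithmically. In particular $\teq/L$ cannot collapse for $\beta L\ll1$.

Equation (\ref{growth}) also suggests the origin of the rapid growth seen in \cite{sen}, although those magnetisation data have $\beta L\ge10$ and lie outside the range of our proof. We have not treated the ballistic regime beyond Result I, nor the persistence exponent. The amplitude $v\sqrt\beta/L$, and the ratio $\av{\teq}/T$ at fixed $\beta<0$, are determined here only within constant bounds.

\end{document}
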